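\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\eb{\varepsilon}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp two-term interpolation inequalities]
{Comparison of Green's functions and sharp two-term interpolation inequalities on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Schr\"odinger operator $L$ in dimension two or three, the sharp point-wise interpolation inequality between $(Lu,u)$ and $\|Lu\|^2$ is governed by the Green's function of $L^2+\lambda L$. We prove that the diagonal of this function is monotone, for all $\lambda$, with respect to one coefficient of its asymptotics as $\lambda\to\infty$, namely, the Robin function. It follows that the inequality with two sharp constants suggested by the asymptotic method of Ilyin and Zelik holds on every open subset of $\R^3$ or $\mathbb S^3$, with a potential of any sign. For the Dirichlet Laplacian this adds the optimal correction term to Xie's inequality. Round spheres are the only closed three-manifolds with this property, and its analogues for the other orders fail. In the plane we obtain a sharp Brezis--Gallouet inequality on arbitrary domains.
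\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study sharp correction terms in point-wise interpolation inequalities. Let $A$ and $B$ be non-negative elliptic operators of orders $2m$ and $2l$ on an $n$-dimensional manifold, where $l<n/2<m$, and put $\theta=\frac{2m-n}{2(m-l)}$. With $\|u\|_A^2=(Au,u)$ and $\|u\|_B^2=(Bu,u)$, the best possible inequality at a point $\xi$ is described by the function
$$
\mathbb V(\xi,D):=\sup\{|u(\xi)|^2:\ \|u\|_B^2=1,\ \|u\|_A^2=D\}.
$$
Ilyin and Zelik \cite[Theorems 2.3 and 2.8]{IZ} expressed it in terms of the Green's function $G_\lambda$ of $A+\lambda B$:
\begin{equation}\label{IZvar}
\mathbb V(\xi,D)=\inf_{\lambda>-\lambda_0}(\lambda+D)\,G_\lambda(\xi,\xi),
\end{equation}
where $\lambda_0$ is the lowest eigenvalue of $B^{-1/2}AB^{-1/2}$. They also showed that an expansion
\begin{equation}\label{expan}
\lambda G_\lambda(\xi,\xi)=b_1\lambda^{1-\theta}+b_2+b_3\lambda^{\theta-1}+o(\lambda^{\theta-1}),\qquad\lambda\to\infty,
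\end{equation}
determines the behavior of $\mathbb V$ as $D\to\infty$ and suggests the inequality
\begin{equation}\label{two}
|u(\xi)|^2\le \frac{b_1}{\theta^\theta(1-\theta)^{1-\theta}}\,\|u\|_B^{2\theta}\|u\|_A^{2(1-\theta)}+\frac{b_2}\theta\,\|u\|_B^2,
\end{equation}
in which neither constant can be improved.

The expansion \eqref{expan} carries information only about large $D$. Inequality \eqref{two} was verified for all $D$ in \cite{BDZ} and \cite{IZ} in a few cases, for functions with zero mean on tori and spheres. In each case the verification rests on an explicit series for $G_\lambda$, and in some cases on numerics. Further one-dimensional inequalities were obtained in \cite{ILLZ}. No explicit series is available on a general domain $\Omega\subseteq\R^3$. There the best result known to us is Xie's inequality \cite{Xie}
\begin{equation}\label{Xie}
\|u\|_\infty^2\le\frac1{2\pi}\|\nabla u\|\|\Delta u\|,\qquad u\in H^1_0(\Omega),\ \Delta u\in L_2(\Omega),
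\end{equation}
which is reproved as the last theorem of \cite{IZ}. See \cite{Li} for related inequalities with sharp domain-independent constants.

We show that for $B=L=-\Delta+V$ and $A=L^2$ there is no need to know $G_\lambda$. In dimension three $\theta=1/2$, $b_1=1/(4\pi)$ and $b_2=-q_L(\xi)/(4\pi)$. Here $q_L$ is the Robin function, read off from the Green's function $g_L$ of $L$:
\begin{equation}\label{robin}
4\pi g_L(x,y)=\frac1{\operatorname{dist}(x,y)}-q_L(x)+o(1),\qquad y\to x.
\end{equation}

The first part of the paper is devoted to a comparison principle, Theorem~\ref{Th.comp}. Let $L_0>0$ act on a closed manifold of dimension two or three, and let $L\ge0$ act on an open subset of it, with Dirichlet boundary conditions. Then
$$
q_L\ge q_{L_0}\quad\Longrightarrow\quad g_L\le g_{L_0}\quad\text{and}\quad
\mathbb V_L(\xi,D)\le\mathbb V_{L_0}(\xi,D)\ \text{ for all }\xi,\ D.
$$
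Thus the ordering of the second coefficients in \eqref{expan} orders the solutions of the extremal problem for \emph{all} $D$. The potentials themselves need not be ordered.

In the second part we compare with constant potentials. Theorem~\ref{Th.main} states that for every open set $\Omega$ in $\R^3$ or $\mathbb S^3$ and every $L=-\Delta+V\ge0$ on $\Omega$ with $V$ bounded and continuous,
\begin{equation}\label{main}
\|u\|_\infty^2\le\frac1{2\pi}\|L^{1/2}u\|\|Lu\|-\frac c{2\pi}\|L^{1/2}u\|^2,\qquad c:=\inf_\Omega q_L,
\end{equation}
provided that $c$ is finite. Both constants are sharp for each $\Omega$ and each $V$. For $V=0$ in $\R^3$ the function $1/q_L$ is the harmonic radius \cite{BF}. Denoting its supremum by $r_\Omega$, we obtain the following improvement of \eqref{Xie}:
\begin{equation}\label{Xie2}
\|u\|_\infty^2\le\frac1{2\pi}\|\nabla u\|\|\Delta u\|-\frac1{2\pi r_\Omega}\|\nabla u\|^2 .
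\end{equation}

It is natural to ask whether \eqref{main} extends to all manifolds and to all orders. Both answers are negative, and we determine the exceptions. A closed three-manifold satisfies \eqref{main} for all $L>0$ if and only if it is a round sphere (Theorem~\ref{Th.rigid}). For $B=L^l$, $A=L^m$, with an integer $l\ge1$ and a real $m$, the natural dimension is $n=2l+1$. In it \eqref{two} fails already for a constant potential unless $(n,l,m)=(3,1,2)$ (Proposition~\ref{P.orders}). Finally, in the critical case $n=2$ we prove a sharp form of the Brezis--Gallouet inequality on planar domains (Theorem~\ref{Th.BG}). Spaces of functions with zero mean are not considered here, so the inequalities of \cite{IZ} on tori and spheres are not special cases of ours.

The proof of the comparison principle deforms the potential so that a regularized Robin function moves along a straight line. The derivative of the map $V\mapsto q_L$ is the integral operator with kernel $4\pi g_L(x,y)^2$, and the key point is a maximum principle for this kernel. That Hadamard powers of Green kernels retain a maximum principle is due to Dellacherie, Mart\'inez and San Mart\'in \cite{DMS} for matrices, and was shown in \cite{DDMSV} for Brownian motion. Our Lemma~\ref{L.max} is a continuous, regularized counterpart of \cite[Theorem 2.1]{DMS}, and we prove it directly. The resulting monotonicity resembles the Griffiths inequalities for ferromagnets.

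Below, functions are real-valued, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2$, and $c_\pm=\max(\pm c,0)$.

\section{Part I. General theory}

\subsection{Assumptions and preliminaries}
Let $n\in\{2,3\}$, and let $\M$ be either $\R^n$ or a closed connected $n$-dimensional Riemannian manifold. Let $\Omega\subseteq\M$ be a non-empty open set, possibly all of $\M$, and let $V$ be bounded and continuous on $\Omega$. The operator $L=-\Delta+V$ with form domain $H^1_0(\Omega)$ is called \emph{admissible} if $\lambda_0(L):=\inf\operatorname{spec}L\ge0$. We write $\|u\|_L:=\|L^{1/2}u\|$. Functions in the domain $\mathcal D(L)$ are continuous in $\Omega$. For an open $U\subset\Omega$ we denote by $L_U$ the Dirichlet realization of $-\Delta+V$ on $U$. It is again admissible.

The heat kernel of $L$, extended by zero outside $\Omega$, is given by the Feynman--Kac formula
\begin{equation}\label{FK}
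p^L_t(x,y)=p_t(x,y)\,\mathbb E\Big[e^{-\int_0^tV(X_s)ds};\ X_s\in\Omega\text{ for all }s\in[0,t]\Big].
\end{equation}
Here $p_t$ is the heat kernel of $\M$ and $X$ is the Brownian bridge from $x$ to $y$. Hence $p_t^L$ decreases as $V$ increases, and $p_t^{L_U}\uparrow p_t^L$ as $U\uparrow\Omega$. Moreover, $p_t^L(x,x)=(4\pi t)^{-n/2}(1+O(t))$ as $t\to0$ for $x\in\Omega$.

We define the Green's function and the Robin function by
\begin{equation}\label{gq}
g_L(x,y):=\int_0^\infty p_t^L(x,y)\,dt,\qquad
q_L(x):=4\pi\int_0^\infty\big(\omega_n(t)-p^L_t(x,x)\big)\,dt,
\end{equation}
where $\omega_3(t)=(4\pi t)^{-3/2}$ and $\omega_2(t)=e^{-t}/(4\pi t)$. Thus $q_L(x)\in[-\infty,\infty)$ for $x\in\Omega$, and for $n=3$ this is the usual Robin function \eqref{robin}. For $-\Delta+k^2$ on $\R^n$ we have $q=k$ if $n=3$ and $q=\log k^2$ if $n=2$. The short-time asymptotics gives, as $\lambda\to\infty$,
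\begin{equation}\label{qas}
q_{L+\lambda}(\xi)=\sqrt\lambda+O(\lambda^{-1/2})\quad(n=3),\qquad
q_{L+\lambda}(\xi)=\log\lambda+O(\lambda^{-1})\quad(n=2).
\end{equation}
Integrating Duhamel's formula in $t$, we obtain
\begin{equation}\label{Duh}
q_{L+W}(x)-q_L(x)=4\pi\int_\Omega g_L(x,y)\,g_{L+W}(x,y)\,W(y)\,dy .
\end{equation}
This holds for bounded continuous $W$ if $W\ge0$ and $q_L(x)$ is finite. It also holds for $W$ of any sign if $\lambda_0(L)>0$ and $\lambda_0(L+W)>0$, since both Green's functions are then square integrable in $y$.

\subsection{The Green's function of $L^2+\lambda L$}
Let $q_L(\xi)$ be finite and $\lambda>-\lambda_0(L)$. The diagonal value of the Green's function of $L^2+\lambda L$ is
\begin{equation}\label{G}
G_\lambda(\xi,\xi)=G^L_\lambda(\xi,\xi):=\int_\Omega g_L(\xi,y)\,g_{L+\lambda}(\xi,y)\,dy
=\frac{q_{L+\lambda}(\xi)-q_L(\xi)}{4\pi\lambda},
\end{equation}
where the last expression is used for $\lambda\ne0$. The following lemma is \cite[Lemma 2.1]{IZ} in our setting.

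\begin{lemma}\label{L.CS}
The number $G_\lambda(\xi,\xi)$ is the best constant in the inequality
\begin{equation}\label{lin}
|u(\xi)|^2\le G_\lambda(\xi,\xi)\big(\|Lu\|^2+\lambda\|u\|_L^2\big),\qquad u\in\mathcal D(L).
\end{equation}
\end{lemma}

\begin{proof}
We have $u(\xi)=((L+1)u,v)$ with $v=g_{L+1}(\xi,\cdot)\in L_2$. Let $E_\mu$ be the spectral resolution of $L$ and $d\nu=(\mu+1)^2d(E_\mu v,v)$. Then $p_t^L(\xi,\xi)=\int e^{-t\mu}d\nu$, so $\nu(\{0\})=0$ and
$$
G_\lambda(\xi,\xi)=\int\frac{d\nu(\mu)}{\mu(\mu+\lambda)} .
$$
Now \eqref{lin} is the Cauchy--Schwarz inequality. The functions $u=\int_{1/N}^N\frac{\mu+1}{\mu(\mu+\lambda)}\,dE_\mu v$, $N\to\infty$, show that the constant is the best one.
\end{proof}

\begin{corollary}\label{C.nec}
Let $n=3$, $\alpha>0$, $\beta\in\R$, and suppose that
$$
|u(\xi)|^2\le\frac\alpha{2\pi}\|u\|_L\big(\|Lu\|-\beta\|u\|_L\big),\qquad u\in\mathcal D(L).
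$$
Then
\begin{equation}\label{nec}
q_{L+\lambda}(\xi)-q_L(\xi)\le\alpha\big(\sqrt{\beta^2+\lambda}-\beta\big)\quad\text{for all }\lambda>0.
\end{equation}
In particular, $\alpha\ge1$, and if $\alpha=1$, then $\beta\le q_L(\xi)$.
\end{corollary}

\begin{proof}
Put $t=\beta+\sqrt{\beta^2+\lambda}>0$, so that $\lambda=t^2-2\beta t$. Since $2\|u\|_L\|Lu\|\le t^{-1}\|Lu\|^2+t\|u\|_L^2$, we have
$$
4\pi|u(\xi)|^2\le\frac\alpha t\big(\|Lu\|^2+\lambda\|u\|_L^2\big).
$$
By Lemma~\ref{L.CS}, $4\pi G_\lambda(\xi,\xi)\le\alpha/t$, which is \eqref{nec}. The last assertion follows from \eqref{qas} as $\lambda\to\infty$.
\end{proof}

\subsection{A maximum principle for the squared Green's function}
In this subsection $\M$ is closed and $\Omega=\M$. Consider the open set
$$
\mathcal P:=\{V\in C(\M):\ \lambda_0(-\Delta+V)>0\}\subset C(\M).
$$
For $V\in\mathcal P$ we write $g_V$ and $q_V$ for the functions \eqref{gq} of $L=-\Delta+V$, and $g_V$ also stands for the operator $L^{-1}$.

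We use the following standard facts. The kernel $g_V$ is positive and continuous off the diagonal. It tends to $+\infty$ at the diagonal, like $1/\operatorname{dist}$ for $n=3$ and logarithmically for $n=2$. The map $x\mapsto g_V(x,\cdot)$ belongs to $C(\M;L_2)$ and, by the resolvent identity, depends smoothly on $V$ in this space.

It follows from \eqref{Duh} that $V\mapsto q_V$ is a smooth map $\mathcal P\to C(\M)$. Its derivative is the compact operator
$$
K_V\psi(x):=4\pi\int_\M g_V(x,y)^2\,\psi(y)\,dy .
$$
If $(\mu_i,\varphi_i)$ and $(\mu_j',\varphi_j')$ are the eigenpairs corresponding to $V,V'\in\mathcal P$, then
\begin{equation}\label{Schur}
\iint g_V(x,y)\,g_{V'}(x,y)\,\psi(x)\psi(y)\,dx\,dy=\sum_{i,j}\frac{(\psi\varphi_i,\varphi_j')^2}{\mu_i\mu_j'}\ge0 .
\end{equation}
In particular, $(K_V\psi,\psi)\ge0$. By the Fredholm alternative, $K_V+\eb$ is invertible on $C(\M)$ for every $\eb>0$.

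A function $0\le h\in L_2$ is called \emph{excessive} if $e^{-sL}h\le h$ for all $s>0$. Examples are $g_V(x,\cdot)$ and $g_V\eta$ with $\eta\ge0$. Since $e^{-sL}$ preserves positivity, the minimum of two excessive functions is excessive. If $h$ is excessive and $0\le z\in\mathcal D(L)$, then
\begin{equation}\label{exc}
(h,Lz)=\lim_{s\to0}s^{-1}(h-e^{-sL}h,\,z)\ge0 .
\end{equation}

\begin{lemma}\label{L.max}
Let $V\in\mathcal P$, $\eb>0$, and let $\psi\in C(\M)$ satisfy $(K_V+\eb)\psi\ge0$. If $f$ and $h$ are excessive and $f$ is continuous and strictly positive, then
$$
\int_\M f\,h\,\psi\,dx\ge0 .
$$
\end{lemma}

\begin{proof}
By \eqref{exc}, it is enough to show that $g_V(f\psi)\ge0$. Suppose that this is false. The function $g_Vf$ is continuous and strictly positive, so there exist $a>0$ and $x\in\M$ such that
$$
z:=g_V\big(f(\psi+a)\big)\ge0,\qquad z(x)=0 .
$$
Put $g=g_V(x,\cdot)$. For $\tau>0$ we have $(g-\tau f)_+=g-\min(g,\tau f)$, and the minimum is excessive. Hence \eqref{exc} gives
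\begin{equation}\label{layer}
\int_\M(g-\tau f)_+\,f\,(\psi+a)\,dy=z(x)-\big(\min(g,\tau f),Lz\big)\le0 .
\end{equation}

We use \eqref{layer} in two ways. First, $\int_0^\infty(g-\tau f)_+f\,d\tau=g^2/2$. Integration in $\tau$ therefore gives $K_V(\psi+a)(x)\le0$. Second, the weight $(g-\tau f)_+f$ is non-negative and not identically zero, and its support shrinks to $x$ as $\tau\to\infty$. Therefore $\psi(x)+a\le0$. Combining the two, we obtain
$$
(K_V+\eb)\psi(x)\le-a\big(K_V1(x)+\eb\big)<0,
$$
contrary to the assumption.
\end{proof}

We now integrate this infinitesimal statement along a path of potentials.

\begin{proposition}\label{P.path}
Let $V_0,V_1\in\mathcal P$ and $q_{V_1}>q_{V_0}$ on $\M$. Then $g_{V_1}\le g_{V_0}$ point-wise, and
\begin{equation}\label{pathW}
q_{V_1+W}-q_{V_1}\le q_{V_0+W}-q_{V_0}\quad\text{for all }\ 0\le W\in C(\M).
\end{equation}
\end{proposition}

\begin{proof}
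Fix $\eb>0$ so small that $\phi:=q_{V_1}-q_{V_0}+\eb(V_1-V_0)\ge0$. Consider the differential equation in $\mathcal P$
$$
\dot V=\psi:=(K_V+\eb)^{-1}\phi,\qquad V(0)=V_0 .
$$
Its right-hand side is smooth in $V$, so there is a unique maximal solution $V(t)$, $t\ge0$. Along it,
\begin{equation}\label{line}
q_{V(t)}+\eb V(t)=q_{V_0}+\eb V_0+t\phi ,
\end{equation}
and Lemma~\ref{L.max} applies to $\psi$ at every time.

\emph{Step 1: monotonicity.} Let $\eta,\eta'\in C(\M)$ be non-negative and not identically zero, and put $f=g_V\eta$. By Lemma~\ref{L.max},
$$
\frac d{dt}(\eta',g_V\eta)=-\int_\M f\,(g_V\eta')\,\psi\,dx\le0 .
$$
Hence $g_{V(t)}\le g_{V_0}$ point-wise.

Next put $\tilde f=g_{V+W}\eta\ge0$ and $b=f-\tilde f=g_V(W\tilde f)$. The function $b$ is excessive for $-\Delta+V$, and $0\le b\le f$. We have
$$
f^2-\tilde f^2=fh,\qquad h:=2b-\frac{b^2}f=2\int_0^1\min(b,\tau f)\,d\tau .
$$
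The last formula shows that $h$ is excessive. By Lemma~\ref{L.max} again,
$$
\frac d{dt}\big(\eta,(g_V-g_{V+W})\eta\big)=-\int_\M(f^2-\tilde f^2)\,\psi\,dx\le0 .
$$
The operator $g_V-g_{V+W}=g_VWg_{V+W}$ has a continuous kernel, whose diagonal is $(q_{V+W}-q_V)/(4\pi)$. Letting $\eta$ tend to a delta function, we obtain \eqref{pathW} with $V(t)$ in place of $V_1$.

\emph{Step 2: the solution is global.} By \eqref{Schur}, $\|\psi\|\le\|\phi\|/\eb$. The functions $g_{V_0}(x,\cdot)^2$ are bounded in $L_{4/3}$ uniformly in $x$. Using $g_{V(t)}\le g_{V_0}$, we get
$$
\eb\|\psi\|_\infty\le\|\phi\|_\infty+\big\|K_{V_0}|\psi|\big\|_\infty
\le\|\phi\|_\infty+C\|\psi\|_{L_4}\le\|\phi\|_\infty+C\|\psi\|^{1/2}\|\psi\|_\infty^{1/2}.
$$
Thus $\|\dot V\|_\infty$ is bounded uniformly in $t$. The inequality $0\le g_{V(t)}\le g_{V_0}$ also implies the same inequality for the operator norms in $L_2$, that is,
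$$
\lambda_0(-\Delta+V(t))\ge\lambda_0(-\Delta+V_0)>0 .
$$
So $V(t)$ has a limit in $\mathcal P$ at any finite time, and the solution exists for all $t\ge0$.

\emph{Step 3: the end point.} Put $w=V(1)-V_1$. By \eqref{line}, $q_{V(1)}-q_{V_1}+\eb w=0$. We multiply by $w$ and integrate. By \eqref{Duh} and \eqref{Schur} the first term is non-negative, so $w=0$. Hence $V(1)=V_1$, and Step 1 completes the proof.
\end{proof}

\subsection{Main result}
We now admit boundaries and non-strict inequality. The function $\mathbb V$ corresponding to $A=L^2$, $B=L$ is denoted by $\mathbb V_L$.

\begin{theorem}\label{Th.comp}
Let $\M$ be a closed connected manifold of dimension $2$ or $3$, let $L_0=-\Delta+V_0$ with $V_0\in\mathcal P$, and let $L$ be admissible on an open set $\Omega\subseteq\M$. Suppose that
$$
q_L\ge q_{L_0}\quad\text{on }\Omega .
$$
Then the following assertions hold.
\begin{enumerate}
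\item[(i)] $g_L(x,y)\le g_{L_0}(x,y)$ for all $x\ne y$, and $\lambda_0(L)\ge\lambda_0(L_0)$.
\item[(ii)] $q_{L+W}-q_L\le q_{L_0+W}-q_{L_0}$ on $\Omega$ for all $0\le W\in C(\M)$.
\item[(iii)] $G^L_\lambda(\xi,\xi)\le G^{L_0}_\lambda(\xi,\xi)$ for all $\xi\in\Omega$ and $\lambda>-\lambda_0(L_0)$.
\end{enumerate}
Consequently, for smooth $V_0$ we have $\mathbb V_L(\xi,D)\le\mathbb V_{L_0}(\xi,D)$ whenever the left-hand side is defined.
\end{theorem}

\begin{proof}
Let $\delta>0$, and let $U$ be a non-empty open set with $\overline U\subset\Omega$. Extend $V|_{\overline U}$ to a function $\tilde V\in C(\M)$, and consider on $\M$ the operators
$$
H_T=-\Delta+\tilde V+\delta+T\operatorname{dist}(\cdot,U),\qquad T>0 .
$$

We claim that $\lambda_0(H_T)>0$ for large $T$. Otherwise the normalized ground states are bounded in $H^1$, and a subsequence converges weakly in $H^1$ and strongly in $L_2$ as $T\to\infty$. The limit $u$ vanishes outside $\overline U$, so $u\in H^1_0(\Omega)$. It satisfies $\|u\|=1$ and $\|u\|_L^2+\delta\le0$, which is impossible.

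A continuous path that leaves $\overline U$ has $\int\operatorname{dist}(X_s,U)\,ds>0$. Hence, by \eqref{FK}, $p_t^{H_T}(x,x)$ decreases as $T\to\infty$ to a limit not exceeding $e^{-\delta t}p_t^L(x,x)$. By monotone convergence,
$$
\lim_{T\to\infty}q_{H_T}(x)\ge q_{L+\delta}(x)>q_L(x)\ge q_{L_0}(x)\quad\text{for }x\in\Omega .
$$
For $x\notin\Omega$ the limit equals $4\pi\int_0^\infty\omega_n\,dt=+\infty$. The compact sets $\{q_{H_T}\le q_{L_0}\}$ therefore decrease and have empty intersection. So $q_{H_T}>q_{L_0}$ on $\M$ for some $T$, and Proposition~\ref{P.path} applies.

By \eqref{FK}, $g_{L_U+\delta}\le g_{H_T}$ and $g_{L_U+\delta+W}\le g_{H_T+W}$. Together with \eqref{Duh} and Proposition~\ref{P.path}, this gives $g_{L_U+\delta}\le g_{L_0}$ and
$$
4\pi\int_U g_{L_U+\delta}(x,y)\,g_{L_U+\delta+W}(x,y)\,W(y)\,dy\le q_{L_0+W}(x)-q_{L_0}(x).
$$
Letting $U\uparrow\Omega$ and $\delta\downarrow0$, we obtain $g_L\le g_{L_0}$ and (ii) by monotone convergence. The kernel bound gives $\|L^{-1}\|\le\|L_0^{-1}\|$, which completes (i).

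For $\lambda>0$, assertion (iii) is (ii) with $W=\lambda$. For $-\lambda_0(L_0)<\lambda\le0$, the series
\begin{equation}\label{Neu}
(L+\lambda)^{-1}=\sum_{j\ge0}|\lambda|^jL^{-j-1}
\end{equation}
and (i) give $g_{L+\lambda}\le g_{L_0+\lambda}$, so (iii) follows from \eqref{G}. Finally, Lemma~\ref{L.CS} and (iii) give $\mathbb V_L(\xi,D)\le(\lambda+D)G^{L_0}_\lambda(\xi,\xi)$ for all $\lambda>-\lambda_0(L_0)$. It remains to apply \eqref{IZvar} to $L_0$.
\end{proof}

\section{Part II. Examples and applications}

Our principal application is the following theorem. It is proved in Subsection~\ref{ss.proof}, after the Green's function has been estimated in each of the two geometries.

\begin{theorem}\label{Th.main}
Let $\M$ be $\R^3$ or a round sphere $\mathbb S^3$. Let $L=-\Delta+V$ be admissible on an open set $\Omega\subseteq\M$, and let $c:=\inf_\Omega q_L>-\infty$. Then
\begin{equation}\label{main2}
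|u(\xi)|^2\le\frac1{2\pi}\|u\|_L\|Lu\|-\frac c{2\pi}\|u\|_L^2,\qquad u\in\mathcal D(L),\ \ \xi\in\Omega .
\end{equation}
Both constants are sharp for every such $L$: the first cannot be decreased whatever the second is, and with the first fixed, $c$ cannot be increased. For $u\ne0$ the inequality is strict, unless $\M=\R^3$, $V\equiv c^2$ and $\R^3\setminus\Omega$ is polar.
\end{theorem}

\subsection{Domains in $\R^3$}
Here we compare with constant potentials on large tori.

\begin{proposition}\label{P.R3}
Let $L$ be admissible on $\Omega\subseteq\R^3$ and $c=\inf_\Omega q_L>-\infty$. Put $H=-\Delta+c_+^2$ on $\R^3$. Then
\begin{equation}\label{yuk}
4\pi g_L(x,y)\le\frac{e^{-c_+|x-y|}}{|x-y|}+c_-,\qquad\lambda_0(L)\ge c_+^2 .
\end{equation}
If $W$ is continuous, strictly positive on $\R^3$, and constant outside a compact set, then
\begin{equation}\label{R3W}
q_{L+W}(\xi)-q_L(\xi)\le q_{H+W}(\xi)-c,\qquad\xi\in\Omega .
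\end{equation}
Furthermore,
\begin{equation}\label{key}
4\pi G_\lambda(\xi,\xi)\le\frac1{c+\sqrt{c^2+\lambda}},\qquad\xi\in\Omega,\ \ \lambda>-c_+^2,
\end{equation}
and the inequality in \eqref{key} is strict if $c<0$.
\end{proposition}

\begin{proof}
On the torus $\mathbb T_R=\R^3/R\mathbb Z^3$ the operator $-\Delta+k^2$, $k>0$, has
$$
4\pi g(x,y)=\frac{e^{-k|x-y|}}{|x-y|}+\Sigma_{R,k}(x-y),\qquad
\Sigma_{R,k}(z):=\sum_{j\in\mathbb Z^3\setminus\{0\}}\frac{e^{-k|z+Rj|}}{|z+Rj|}.
$$
Its Robin function is the constant $k-\Sigma_{R,k}(0)$, which increases from $-\infty$ to $+\infty$ with $k$. Let $k_R$ be the value for which this constant equals $c$, and let $L_0=-\Delta+k_R^2$ on $\mathbb T_R$. Since $\Sigma_{R,k}(0)\to0$ as $R\to\infty$ for each fixed $k>0$, we have
$$
k_R\to c_+,\qquad \Sigma_{R,k_R}(0)=k_R-c\to c_- .
$$

Let $U\subset\Omega$ be open and bounded. For large $R$ it lies in the cube $Q_R=(-R/2,R/2)^3$, which we regard as a subset of $\mathbb T_R$. Since $q_{L_U}\ge q_L\ge c=q_{L_0}$, Theorem~\ref{Th.comp} applies to $L_U$ and $L_0$. We use part (i) together with the bound
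$$
\Sigma_{R,k}(z)\le e^{k|z|}\,(1-|z|/R)^{-1}\,\Sigma_{R,k}(0),\qquad|z|<R .
$$
Letting $R\to\infty$ and then $U\uparrow\Omega$, we obtain the first inequality in \eqref{yuk}, because $e^{c_+|z|}c_-=c_-$. If $c>0$, it reads $g_L\le g_H$, whence $\lambda_0(L)\ge c^2$.

For large $R$ the function $W$ is continuous on $\mathbb T_R$. Part (ii) and domain monotonicity give
$$
q_{L_U+W}(\xi)-q_{L_U}(\xi)\le q_{L_0+W}(\xi)-c\le q_{(L_0+W)_{Q_R}}(\xi)-c .
$$
By \eqref{FK} and dominated convergence, the right-hand side tends to $q_{H+W}(\xi)-c$ as $R\to\infty$. Letting $U\uparrow\Omega$ and using \eqref{Duh}, we obtain \eqref{R3W}.

For $W=\lambda>0$, inequality \eqref{R3W} reads $4\pi\lambda G_\lambda(\xi,\xi)\le\sqrt{c_+^2+\lambda}-c$. This gives \eqref{key}, strictly if $c<0$. For $c>0$ and $-c^2<\lambda\le0$, the bound $g_L\le g_H$ and \eqref{Neu} give $g_{L+\lambda}\le g_{H+\lambda}$. Hence $G_\lambda^L\le G^H_\lambda$ on the diagonal, and $4\pi G_\lambda^H(\xi,\xi)$ is the right-hand side of \eqref{key}.
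\end{proof}

\subsection{Domains in $\mathbb S^3$}
Inequality \eqref{main2} is invariant under scaling of the metric, so we consider the unit sphere.

\begin{proposition}\label{P.S3}
Let $L$ be admissible on $\Omega\subseteq\mathbb S^3$ and $c=\inf_\Omega q_L>-\infty$. Then $\lambda_0(L)\ge c_+^2$, and \eqref{key} holds with strict inequality.
\end{proposition}

\begin{proof}
For $w>-1$ the Green's function of $-\Delta+1+w$ at distance $d$, and its Robin function, are
\begin{equation}\label{S3g}
\frac{\sinh\big(\sqrt w(\pi-d)\big)}{4\pi\sin d\,\sinh(\pi\sqrt w)}\qquad\text{and}\qquad Q(w):=\sqrt w\coth(\pi\sqrt w).
\end{equation}
The function $Q$ increases from $-\infty$ to $+\infty$ on $(-1,\infty)$, and $Q(-1/4)=0$. The function
$$
E(w):=Q(w)^2-w=\frac w{\sinh^2(\pi\sqrt w)}=\frac1{\pi^2}\prod_{j\ge1}\Big(1+\frac w{j^2}\Big)^{-2}
$$
has a strictly negative derivative. Choose $w$ with $Q(w)=c$. Theorem~\ref{Th.comp} gives $\lambda_0(L)\ge1+w$ and
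$$
4\pi G_\lambda(\xi,\xi)\le\frac{Q(w+\lambda)-c}\lambda,\qquad\lambda>-1-w,
$$
where the quotient means $Q'(w)$ at $\lambda=0$.

If $\lambda>0$, then $Q(w+\lambda)^2<w+\lambda+E(w)=c^2+\lambda$, and the strict form of \eqref{key} follows. It remains to consider $c>0$ and $-c^2<\lambda\le0$. Here $w>-1/4$, so $c^2-w=E(w)<E(-1/4)=1/4$. In particular, $1+w>c^2$ and $w+\lambda>-1/4$. For $\lambda<0$ we thus have $Q(w+\lambda)>0$ and $Q(w+\lambda)^2>c^2+\lambda$, which again gives the strict form of \eqref{key}. For $\lambda=0$ we have $Q'(w)=(1+E'(w))/(2c)<1/(2c)$.
\end{proof}

\subsection{The inequality with two sharp constants}\label{ss.proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
For $t>c_+$ put $\lambda=t^2-2ct$. Then $\lambda>-c_+^2$ and $c+\sqrt{c^2+\lambda}=t$. By Lemma~\ref{L.CS} and \eqref{key},
\begin{equation}\label{tform}
4\pi|u(\xi)|^2\le t^{-1}\|Lu\|^2+(t-2c)\|u\|_L^2,\qquad t>c_+ .
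\end{equation}
Since $\lambda_0(L)\ge c_+^2$, we have $\|Lu\|\ge c_+\|u\|_L$. If equality holds here, the right-hand side of \eqref{tform} tends to zero as $t\downarrow c_+$, so $u=0$. Otherwise we take $t=\|Lu\|/\|u\|_L$ and obtain \eqref{main2}. Both constants are sharp by Corollary~\ref{C.nec}.

Suppose that equality holds in \eqref{main2} for some $u\ne0$ and some $\xi$. Then it holds in \eqref{key} for the corresponding $\lambda$, so $\M=\R^3$ and $c\ge0$. We claim that, with $\lambda'=\max(\lambda,0)$,
\begin{equation}\label{rigid}
g_{L+\lambda'}(\xi,\cdot)=g_{H+\lambda'}(\xi,\cdot)\quad\text{a.e. in }\R^3 .
\end{equation}
If $\lambda\le0$, this follows from \eqref{G} and the point-wise bounds $g_L\le g_H$, $g_{L+\lambda}\le g_{H+\lambda}$. If $\lambda>0$, we apply \eqref{R3W} with $W=\lambda+s\zeta$, where $\zeta\in C_0^\infty(\R^3)$ and $|s|$ is small. Equality holds at $s=0$, so the derivatives of the two sides in $s$ agree there. By \eqref{Duh},
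$$
\int_{\R^3}\big(g_{L+\lambda}(\xi,y)^2-g_{H+\lambda}(\xi,y)^2\big)\zeta(y)\,dy=0
$$
for all $\zeta$, which proves \eqref{rigid}.

Applying $-\Delta+V+\lambda'$ to \eqref{rigid} in $\Omega\setminus\{\xi\}$, we find that $V\equiv c^2$. Then \eqref{rigid} and \eqref{FK} show that Brownian motion started at $\xi$ almost surely never leaves $\Omega$. Hence $\R^3\setminus\Omega$ is polar.
\end{proof}

For $V=0$ and $\Omega\subseteq\R^3$ we have $c=1/r_\Omega\ge0$, and we arrive at the following result.

\begin{corollary}\label{C.Xie}
Let $\Omega\subset\R^3$ be an open set whose maximal harmonic radius $r_\Omega$ is finite. Then \eqref{Xie2} holds for all $u\in H^1_0(\Omega)$ with $\Delta u\in L_2(\Omega)$, and both constants are sharp for this $\Omega$. Moreover,
$$
g_{-\Delta}(x,y)\le\frac{e^{-|x-y|/r_\Omega}}{4\pi|x-y|},\qquad\lambda_0(-\Delta)\ge\frac1{r_\Omega^2}.
$$
\end{corollary}

\begin{remark}
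For a ball, $r_\Omega$ is the radius. For a slab of width $w$ it equals $w/(2\log2)$. The classical isoperimetric bound $\frac43\pi r_\Omega^3\le|\Omega|$, see \cite{BF}, gives
$$
\|u\|_\infty^2\le\frac1{2\pi}\|\nabla u\|\|\Delta u\|-\frac1{2\pi}\Big(\frac{4\pi}{3|\Omega|}\Big)^{1/3}\|\nabla u\|^2,
$$
and both constants are sharp for balls.
\end{remark}

\begin{remark}
If $q_L\ge0$ on $\Omega\subseteq\R^3$, then \eqref{yuk} gives $g_L\le1/(4\pi|x-y|)$, even when $V$ is negative. By duality, $\|u\|_{L_6}\le C\|u\|_L$ with the sharp Sobolev constant $C$ of $\R^3$. For smooth bounded domains this consequence is a theorem of Druet \cite{Druet}, who proved it by blow-up analysis.
\end{remark}

\subsection{Other closed manifolds}
Theorem~\ref{Th.comp} holds on every closed manifold, but the explicit inequality does not.

\begin{theorem}\label{Th.rigid}
Let $\M$ be a closed connected Riemannian three-manifold. Inequality \eqref{main2} holds for all operators $L=-\Delta+V>0$ on $\M$ with $V\in C^\infty(\M)$ if and only if $\M$ is a round sphere.
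\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{Th.main}. Conversely, suppose that \eqref{main2} holds for all such $L$. By Corollary~\ref{C.nec},
\begin{equation}\label{nec2}
q_{L+\lambda}(\xi)-q_L(\xi)\le\sqrt{c^2+\lambda}-c,\qquad\xi\in\M,\ \ \lambda>0,\ \ c=\min q_L .
\end{equation}
The heat kernel of $-\Delta+\frac16\mathrm{Scal}+Y$ has the diagonal expansion \cite{Gilkey}
$$
(4\pi t)^{-3/2}\Big(1-Yt+\big(P+\tfrac12Y^2-\tfrac16\Delta Y\big)t^2+O(t^3)\Big),
$$
uniformly on $\M$ and for $Y$ in bounded subsets of $C^\infty(\M)$. Here
$$
P=\tfrac1{180}\big(|\mathrm{Rm}|^2-|\mathrm{Ric}|^2+\Delta\mathrm{Scal}\big)=\tfrac1{60}|\mathrm{Ric}^\circ|^2+\tfrac1{180}\Delta\mathrm{Scal},
$$
where $\mathrm{Ric}^\circ$ is the trace-free Ricci tensor and we used $|\mathrm{Rm}|^2=4|\mathrm{Ric}|^2-\mathrm{Scal}^2$ in dimension three. By \eqref{gq}, the Robin function of $-\Delta+\frac16\mathrm{Scal}+Y+\kappa^2$ is
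\begin{equation}\label{qexp}
\kappa+\frac Y{2\kappa}-\frac{P+\frac12Y^2-\frac16\Delta Y}{4\kappa^3}+O(\kappa^{-5}),\qquad\kappa\to\infty .
\end{equation}

\emph{Step 1: the curvature is constant.} For large $k$ take
$$
L=-\Delta+\tfrac16\mathrm{Scal}+\frac P{2k^2}+k^2,\qquad\lambda=3k^2 .
$$
Formula \eqref{qexp} with $\kappa=k$ and with $\kappa=2k$ gives
$$
q_L=k+O(k^{-5}),\qquad q_{L+\lambda}=2k+\frac{3P}{32k^3}+O(k^{-5}).
$$
The right-hand side of \eqref{nec2} is $k+O(k^{-5})$. Letting $k\to\infty$, we get $P\le0$ on $\M$. Since $\int P=\frac1{60}\int|\mathrm{Ric}^\circ|^2$, it follows that $\mathrm{Ric}^\circ=0$. Thus $\M$ has constant sectional curvature $\sigma$, and $P=0$. After scaling, $\sigma\in\{-1,0,1\}$.

\emph{Step 2: $\M$ is simply connected.} Take $L=-\Delta+\sigma+k^2$ with $k$ so large that $L>0$ and $c>0$. Let $\xi$ be a minimum point of $q_L$. By \eqref{qexp} and \eqref{nec2},
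$$
\sqrt{k^2+\lambda}+O(\lambda^{-5/2})=q_{L+\lambda}(\xi)\le\sqrt{c^2+\lambda},\qquad\lambda\to\infty .
$$
Hence $c\ge k$.

On the other hand, let $\tilde q$ and $\tilde g$ be the Robin and Green's functions of the same operator on the universal cover. By the method of images,
$$
q_L(\xi)=\tilde q-4\pi\sum_{\gamma\ne\mathrm{id}}\tilde g(\tilde\xi,\gamma\tilde\xi),
$$
where $\gamma$ runs over the deck transformations. Suppose that the sum is not empty. If $\sigma\le0$, then $\tilde q=k$, so $c<k$. If $\sigma=1$, we use \eqref{S3g} with $w=k^2$ and the bound $\sinh k(\pi-d)\ge k\sin d$ to get
$$
c\le k\coth\pi k-\frac k{\sinh\pi k}=k\tanh\frac{\pi k}2<k .
$$
Both cases contradict $c\ge k$. So $\M$ is a closed simply connected space form, that is, a round sphere.
\end{proof}

\subsection{Other orders}
Let $B=L^l$ and $A=L^m$, where $l\ge1$ is an integer and $m>n/2>l$. If $n\ge2l+2$, a non-zero constant potential adds an unbounded term to $\lambda G_\lambda(\xi,\xi)$, so the expansion does not have the form \eqref{expan}. This leaves the dimension $n=2l+1$.

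\begin{proposition}\label{P.orders}
Let $l\ge1$ be an integer, $n=2l+1$, and let $m>n/2$ be real. Let $L=-\Delta+1$ on $\R^n$, $B=L^l$ and $A=L^m$. Then \eqref{expan} holds, and \eqref{two} is true if and only if $(l,m)=(1,2)$.
\end{proposition}

\begin{proof}
Put $s=m-l$ and $a=1-\theta=1/(2s)\in(0,1)$. By the Fourier transform, up to a positive constant factor which plays no role below,
$$
\lambda G_\lambda(\xi,\xi)=\int_0^\infty\big(\mu^{-1/2}+\rho(\mu)\big)\frac{\lambda\,d\mu}{\mu^s+\lambda},\qquad
\rho(\mu):=\frac{(\mu-1)_+^{l-1/2}}{\mu^l}-\mu^{-1/2}.
$$
The function $\rho$ is integrable, $|\rho(\mu)|\le C\mu^{-3/2}$, and $\mu^{3/2}\rho(\mu)\to\frac12-l$ as $\mu\to\infty$. In the term with $\rho$ we write $\frac\lambda{\mu^s+\lambda}=1-\frac{\mu^s}{\mu^s+\lambda}$. Rescaling $\mu$ by $\lambda^{1/s}$ and using dominated convergence, we obtain \eqref{expan} with
$$
b_1=\frac{2\pi a}{\sin\pi a},\qquad b_2=\int_0^\infty\rho\,d\mu=-\pi\kappa_l,\qquad b_3=\Big(l-\frac12\Big)b_1,
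$$
where $\kappa_l=2\Gamma(l+\frac12)/(\sqrt\pi\,\Gamma(l))$.

Suppose that \eqref{two} holds. By Young's inequality, for every $\tau>0$,
$$
|u(\xi)|^2\le b_1\tau^{-\theta}\big(\|u\|_A^2+\lambda\|u\|_B^2\big),\qquad\lambda:=\tau+\frac{b_2}{\theta b_1}\tau^\theta .
$$
For large $\tau$ we have $\lambda>0$, and the best constant in this inequality is $G_\lambda(\xi,\xi)$, as in Lemma~\ref{L.CS}. Hence $\lambda G_\lambda(\xi,\xi)\le b_1\tau^a+b_2/\theta$. On the other hand, \eqref{expan} gives
$$
\lambda G_\lambda(\xi,\xi)=b_1\tau^a+\frac{b_2}\theta+\Big(b_3-\frac{ab_2^2}{2\theta b_1}\Big)\tau^{-a}+o(\tau^{-a}).
$$
Therefore $2\theta b_1b_3\le ab_2^2$, that is,
\begin{equation}\label{cond}
(2l-1)\cdot4a(1-a)\le\kappa_l^2\sin^2\pi a .
\end{equation}
The sequence $\kappa_l^2/(2l-1)$ equals $1$ at $l=1$, and the ratio of its consecutive terms is $1-1/(4l^2)<1$. Also, for $a\ne\frac12$,
$$
\sin^2\pi a=1-\sin^2\pi(a-\tfrac12)<1-(2a-1)^2=4a(1-a).
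$$
So \eqref{cond} forces $l=1$ and $a=\frac12$, that is, $m=2$. In that case \eqref{two} is \eqref{main2} with $c=1$.
\end{proof}

\subsection{Domains in $\R^2$}
For $n=2$ the pair $B=L$, $A=L^2$ is critical and leads to the logarithmic inequality of Brezis and Gallouet \cite{BG}. Its sharp form on the torus was studied in \cite{BDZ}. For $d\ge1$ put
$$
\Theta(d):=\inf_{s>-1}\,(s+d)\,\frac{\log(1+s)}s .
$$
As $d\to\infty$ we have $\Theta(d)=\log d+\log\log d+1+o(1)$.

\begin{theorem}\label{Th.BG}
Let $L$ be admissible on $\Omega\subseteq\R^2$, and let $\inf_\Omega q_L=\log k^2$ with $k>0$. Then $\lambda_0(L)\ge k^2$ and
\begin{equation}\label{BG}
\|u\|_\infty^2\le\frac1{4\pi}\|u\|_L^2\ \Theta\Big(\frac{\|Lu\|^2}{k^2\|u\|_L^2}\Big),\qquad 0\ne u\in\mathcal D(L).
\end{equation}
For every such $L$, the number $k$ cannot be increased.
\end{theorem}

\begin{proof}
On $\R^2/R\mathbb Z^2$ the operator $L_0=-\Delta+k^2$ has the Robin function
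$$
\log k^2-2\sum_{j\in\mathbb Z^2\setminus\{0\}}K_0(kR|j|)<\log k^2,
$$
where $K_0$ is the modified Bessel function. We apply Theorem~\ref{Th.comp} to $L_0$ and $L_U$, with $U\subset\Omega$ bounded. Letting $R\to\infty$ and then $U\uparrow\Omega$, we obtain $\lambda_0(L)\ge k^2$ and
\begin{equation}\label{key2}
4\pi G_\lambda(\xi,\xi)\le\frac{\log(1+\lambda/k^2)}\lambda,\qquad\lambda>-k^2 .
\end{equation}
Now \eqref{BG} follows from Lemma~\ref{L.CS} with $\lambda=k^2s$.

Conversely, suppose that \eqref{BG} holds with some $k'$ in place of $k$. By the definition of $\Theta$ and Lemma~\ref{L.CS}, inequality \eqref{key2} then holds with $k'$ for all $\lambda>0$. Letting $\lambda\to\infty$ and using \eqref{G} and \eqref{qas}, we get $\log k'^2\le q_L(\xi)$ for all $\xi\in\Omega$. Hence $k'\le k$.
\end{proof}

\begin{remark}
For $V=0$ we have $k=2e^{-\gamma}/r_\Omega$, where $\gamma$ is Euler's constant and $r_\Omega$ is the maximal harmonic radius. For a simply connected domain, $r_\Omega$ is the maximal conformal radius.
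\end{remark}

\end{document}
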